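\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Zm}{\mathcal Z}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}

\begin{document}

\title[Preferential attachment with inherited fitness]{A cascade of phase transitions for preferential attachment with inherited fitness}
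\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In preferential attachment with additive fitness, a vertex attracts edges in proportion to its degree plus its fitness. For independent power-law fitness values, the maximal degree is known to have three phases. We determine the phase diagram when each new vertex inherits some fitness from a vertex it connects to. Sublinear inheritance splits the extreme disorder phase into infinitely many phases with explicit exponents. Inheritance of a fixed fraction $\rho>0$, however small, destroys all three phases: polynomial degrees occur if and only if the moments of the non-inherited fitness grow at most like those of a critical lognormal law. For regular tails beyond this threshold, including all power laws, we find a new universality class. The maximal degree is almost surely asymptotic to an explicit multiple of $\sqrt{\log n}\,\exp\sqrt{2\log(1/\rho)\log n}$, and every moment of the degree distribution converges although the distribution itself does not.
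\end{abstract}

\maketitle

\section{Introduction}

Preferential attachment \cite{BA} is the standard explanation for power-law degrees in growing networks. In its basic form it predicts that the largest degrees belong to the oldest vertices \cite{Mori}. Fitness models let younger vertices compete by giving each vertex its own attractiveness, which either multiplies the degree \cite{BB} or is added to it \cite{ER}. The basic question is how age, reinforcement and fitness together determine the hubs of the network.

For additive fitness, first rigorous results are due to Bhamidi \cite{Bha} and S\'enizergues \cite{Sen}. Lodewijks and Ortgiese \cite{LO} answered the question for i.i.d.\ power-law fitness and found three phases. Under \emph{weak disorder} an old vertex has the largest degree. Under \emph{strong disorder} a young and very fit vertex does. Under \emph{extreme disorder}, when the fitness has infinite mean, the largest degree is of the order of the size of the graph.

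This picture assumes that the fitness of a vertex is unrelated to the place where it joins the network. The theory for more general attachment rules \cite{Iyer,IL} also works with i.i.d.\ vertex weights. Yet one expects a paper building on an important paper, or a mutant of a successful strain, to retain some of its predecessor's advantage. The closest rigorous work on networks that we know of is by Fountoulakis and Iyer \cite{FI}, where the attractiveness of a vertex depends on the bounded i.i.d.\ weights of its neighbours. Inheritance of degree was studied non-rigorously in \cite{DMS}, and branching models of populations with heritable unbounded fitness appear in \cite{DFLMM,PKTM}.

In this paper we introduce inheritance into the additive model. The fitness of a new vertex is an independent \emph{innovation} plus a function $h$ of the fitness of one vertex to which it connects. Since fit vertices are chosen more often, fitness is now subject to selection, and the fitness sequence can no longer be sampled before the graph is built.

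Our first theorem gives the exponent of the maximal degree when $h(x)$ grows like $x^s$ with $s<1$. The weak and strong disorder phases persist. For $s>0$, extreme disorder begins while the innovations still have a finite mean, and it consists of infinitely many phases. In the $k^{\mathrm{th}}$ of these, a typical vertex is a leaf $k$ generations below a hub. Cascades of transitions with different mechanisms occur in superlinear preferential attachment \cite{OS} and in \cite{PKTM}.

We then consider $h(x)=\rho x$. We find the exponent for every innovation law and give a necessary and sufficient condition for it to be positive. The threshold lies at lognormal tails. Thus preferential attachment and power-law fitness, each of which creates polynomial degrees by itself, fail to do so under arbitrarily weak linear inheritance.

Our last theorem describes the network beyond this threshold. It gives the maximal degree up to a factor $1+o(1)$ and the degree distribution up to a vanishing error, and neither depends on the innovation law. The degree distribution moves forever around a closed curve of distributions that all have the same moments. These are mixtures over the discrete laws with lognormal moments found by Chihara \cite{Chi} and Leipnik \cite{Lei}, see also \cite{AGK}. In this phase the descendants of a very fit vertex resemble a depth-weighted recursive tree with geometric weights. The height of depth-weighted trees is studied in \cite{LMW,LLLM}.

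The proofs start from the observation in \cite{LO} that large degrees concentrate around the product of fitness and a suitably measured age. We combine it with a continuous-time embedding in the spirit of \cite{AK} and exponential supermartingales as in \cite{Fre}. The main task is to determine the age, which now depends on the whole genealogy.

\medskip
\noindent{\bf Notation.} We write $[n]=\{1,\dots,n\}$, $x_+=\max\{x,0\}$ and $\bar x=\max\{x,1\}$, and use $0^0=1$ and $1/\infty=0$. The $j^{\mathrm{th}}$ iterate of $h$ is $h^j$. Positive constants $c,C$ may change from line to line. In almost sure statements, constants and $o(1)$ terms may be random, but they are uniform over the vertices in $[n]$.

\section{Definitions and main results}

\begin{definition}[Preferential attachment with inherited fitness]\label{def:model}
Let $m\in\N$, let $\xi,\xi_1,\xi_2,\dots$ be i.i.d.\ with values in $(0,\infty)$, and let $h:[0,\infty)\to[0,\infty)$ be non-decreasing with $h(0)=0$. The graph $\G_1$ consists of the vertex $1$, with fitness $\F_1=\xi_1$. Let $\Zm_n(i)$ be the in-degree of $i$ in $\G_n$. Given $\G_n$, vertex $n+1$ sends edges to $m$ independent \emph{targets}, each equal to $i\in[n]$ with probability
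\[
\frac{\Zm_n(i)+\F_i}{W_n},\qquad W_n:=\sum_{j=1}^n(\Zm_n(j)+\F_j).
\]
The first target of a vertex $v\geq2$ is its \emph{parent} $v^-$, and the fitness of $v$ is
\[
\F_v=\xi_v+h(\F_{v^-}).
\]
\end{definition}

For $h\equiv0$ this is, up to the initial graph, the fixed-degree model of \cite{LO}. We regard fitness values and parents as part of $\G_n$. Children, ancestors and generations refer to the tree of parent edges, and degree means in-degree. Let
\[
\Delta_n:=\max_{i\in[n]}\Zm_n(i),\qquad p_n(d):=\frac1n\,\#\{i\in[n]:\Zm_n(i)=d\},
\]
and let $I_n$ be the smallest vertex of degree $\Delta_n$. With $X_0=0$ and $X_j=\xi_j+h(X_{j-1})$, define
\begin{equation}\label{eq:theta}
r:=\sup_{k\geq1}\E[X_1\cdots X_k]^{1/k},\qquad \theta:=1+\frac rm\in(1,\infty].
\end{equation}
Without inheritance, $\theta=1+\E[\xi]/m$ is the parameter $\theta_m$ of \cite{LO}.

We begin with power-law innovations and sublinear inheritance.

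\begin{assumption}\label{ass:sub}
There are $a\in(0,\infty)$ and $s\in[0,1)$ such that $\P(\xi>x)=x^{-a+o(1)}$ and $1+h(x)=x^{s+o(1)}$ as $x\to\infty$.
\end{assumption}

Here $a$ corresponds to $\alpha-1$ in \cite{LO}. Set
\[
\sigma_k:=\sum_{j=0}^{k-1}s^j,\qquad a_k:=\sigma_k-ks^k,\qquad a_\infty:=\frac1{1-s},\qquad \beta:=\sup_{k\geq1}\frac{\sigma_k-a}{k}\in[0,1).
\]
For $s>0$ the thresholds $a_k$ increase strictly from $a_0=0$ to $a_\infty$, while for $s=0$ we have $a_1=a_\infty=1$. Clearly $\beta=0$ if and only if $a\geq a_\infty$. Moreover,
\begin{equation}\label{eq:beta}
a_{k-1}<a\leq a_k\quad\text{implies}\quad \beta=\frac{\sigma_k-a}{k}\in[s^k,s^{k-1}).
\end{equation}
Indeed, $\beta'=(\sigma_k-a)/k$ then lies in this interval, so $l\mapsto\sigma_l-l\beta'$ is maximal at $l=k$, where it equals $a$.

\begin{theorem}[Sublinear inheritance]\label{thm:sub}
Under Assumption \ref{ass:sub}, $\theta$ is finite if $a>a_\infty$ and infinite if $a<a_\infty$. Almost surely,
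\[
\frac{\log\Delta_n}{\log n}\longrightarrow\gamma:=\max\Big\{\frac1\theta,\frac{1-\beta}{a}\Big\},
\]
and the following hold.
\begin{itemize}
\item[(i)] \emph{Weak disorder.} If $a>\theta$, then $\gamma=1/\theta$ and $I_n=n^{o(1)}$.
\item[(ii)] \emph{Strong disorder.} If $a_\infty\leq a<\theta$, then $\gamma=1/a$ and $I_n=n^{1-o(1)}$.
\item[(iii)] \emph{Extreme disorder of order $k$.} If $a_{k-1}<a\leq a_k$, then
\[
\gamma=\frac1k+\frac{k-\sigma_k}{ka}\qquad\text{and}\qquad I_n=n^{1-o(1)}.
\]
If moreover $a<a_k$, then $p_n(0)\to1$, and for every $\delta>0$ all but $o(n)$ vertices $v\in[n]$ have the following property. For each $j\in[k]$, the $j^{\mathrm{th}}$ ancestor $v_j$ of $v$ exists and
\[
\Big|\frac{\log\Zm_n(v_j)}{\log n}-\frac{s^{k-j}-\beta}{a}\Big|\leq\delta .
\]
\end{itemize}
\end{theorem}

For $s>0$ the exponent $\gamma$ has a corner at every $a_k$, and it equals one only for $a\leq1-s$. Theorem \ref{thm:sub} identifies exponents only. For $h\equiv0$ they agree with the finer limit theorems of \cite{LO}, and we do not prove analogues of those limit theorems here.

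For linear inheritance we need no assumption on the innovations.

\begin{theorem}[Linear inheritance]\label{thm:lin}
Let $h(x)=\rho x$ with $\rho\in(0,1)$. For every law of $\xi$, almost surely $\log\Delta_n/\log n\to1/\theta$. The limit is positive if and only if
\begin{equation}\label{eq:crit}
\sup_{k\geq1}\ \rho^{k/2}\,\E[\xi^k]^{1/k}<\infty,
\end{equation}
and in this case $I_n=n^{o(1)}$ almost surely.
\end{theorem}

We now describe the graph when the tail of $\xi$ is too heavy for \eqref{eq:crit}. Write $b:=\log(1/\rho)$.

\begin{assumption}\label{ass:heavy}
We have $h(x)=\rho x$ with $\rho\in(0,1)$, and $\xi$ is unbounded. There is $\lambda<b^{-1/2}$ such that $\Lambda(x):=\sqrt{-2\log\P(\xi>x)}$ satisfies
\[
\limsup_{x\to\infty}\big(\Lambda(Rx)-\Lambda(x)\big)\leq\lambda\log R\qquad\text{for all }R>1.
\]
\end{assumption}

This holds for every $\rho$ if the tail of $\xi$ is regularly or slowly varying, or equals $\exp\{-(\log x)^c\}$ for large $x$ with $0<c<2$. For large $n$ define
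\begin{equation}\label{eq:kappa}
\kappa_n:=\sqrt{\frac{2\log n}{b}}-\frac1b-\frac12,\qquad y_n:=\kappa_n\rho^{-\kappa_n}.
\end{equation}
For $\kappa\in\R$, let $\pi_\kappa$ be the probability distribution on $\Z$ with $\pi_\kappa(j)$ proportional to $\rho^{(j-\kappa)(j-\kappa-1)/2}$, and let
\[
P_\kappa(d):=\sum_{j\in\Z}\pi_\kappa(j)\,\frac{(m\rho^{j-\kappa})^d}{(1+m\rho^{j-\kappa})^{d+1}},\qquad d\geq0.
\]
This mixture of geometric distributions is continuous in $\kappa$ and has period one.

\begin{theorem}[The universal phase]\label{thm:uni}
Under Assumption \ref{ass:heavy}, the following hold almost surely.
\begin{itemize}
\item[(i)] \emph{Maximal degree.} The degree of every fixed vertex stays bounded, and
\[
\Delta_n\sim my_n\sim\frac{m\sqrt\rho}{\e}\,\sqrt{\frac{2\log n}{b}}\;\exp\sqrt{2b\log n}.
\]
\item[(ii)] \emph{Degree distribution.} We have $\sum_{d\geq0}|p_n(d)-P_{\kappa_n}(d)|\to0$. For no $d\geq0$ does $p_n(d)$ converge.
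\item[(iii)] \emph{Moments.} For every integer $p\geq0$,
\[
\sum_{d\geq0}\binom dp\,p_n(d)\longrightarrow\mu_p:=m^p\rho^{-\binom p2}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
Let $\log\xi$ be normal with variance $\nu$. Then \eqref{eq:crit} holds exactly when $\rho\leq\e^{-\nu}$, and Assumption \ref{ass:heavy} holds when $\rho>\e^{-\nu}$. The two theorems therefore cover every $\rho$. The transition is discontinuous, since the exponent of the maximal degree is positive at the critical point and zero above it.
\end{remark}

\section{Overview of the proofs}

We run the model in continuous time, so that vertex $i$ is born at time $t_i$ and has children at a rate equal to its degree plus its fitness. The central quantities are the products of fitness and age,
\[
Y_n(i):=\F_i\,(t_n-t_i),\qquad Y_n:=\max_{i\in[n]}Y_n(i).
\]
In Section \ref{sec:conc} we show that $mt_n/\log n\to1/\theta$, and that $\Zm_n(i)$ lies roughly between $mY_n(i)$ and $mY_n(i)\e^{m(t_n-t_i)}$. These bounds hold for all vertices at once, which makes most later arguments deterministic.

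When $\theta=\infty$, the ages are fixed by a counting constraint, which we first explain heuristically. Under Assumption \ref{ass:sub} the largest fitness is about $n^{1/a}$. If its owner has age $n^{-u/a}$, then its descendants in generation $j$ have about $n^{(s^j-u)/a}$ children each. Its family can have at most $n$ members, so $\sum_j(s^j-u)_+\leq a$, that is, $u\geq\beta$. This upper bound on ages gives an upper bound on $W_n$, which in turn gives a matching lower bound on ages. Section \ref{sec:exp} makes this precise and proves Theorems \ref{thm:sub} and \ref{thm:lin}.

For linear inheritance, a vertex with $Y_n(i)=y$ has about $\phi_j(y)$ descendants in generation $j$, where
\begin{equation}\label{eq:Phi}
\phi_j(y):=\rho^{\binom j2}\frac{y^j}{j!},\qquad\Phi(y):=\sum_{j\geq0}\phi_j(y).
\end{equation}
Since $\Phi(y_n)$ is close to $n$, the same constraint gives $Y_n\leq(1+o(1))y_n$. We prove this in Section \ref{sec:ext}, together with the extreme value estimates we need. In Section \ref{sec:clans} we split the graph into clans, within which innovations are negligible, and show that clans whose founder has $Y_n(i)\sim y_n$ contain almost all vertices. Such a clan is concentrated on a bounded number of generations near $\kappa_n$. The oscillation in Theorem \ref{thm:uni}, which is proved in Section \ref{sec:main}, arises because generations are integers.

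\section{Martingales and concentration}\label{sec:conc}

In this section $h$ and the law of $\xi$ are arbitrary. Let $E_1,E_2,\dots$ be i.i.d.\ standard exponential variables, independent of the graphs. Set $t_1=0$, $t_{n+1}=t_n+E_n/W_n$ and $t_\infty=\lim t_n$. The graph at time $t\in[t_n,t_{n+1})$ is $\G_n$. We write $Z_i(t)$ for the degree of $i$, $w_i(t)=\F_i+Z_i(t)$ for its \emph{weight}, and $W(t)$ for the total weight.

Vertex $i$ has children at rate $w_i$ and receives edges at mean rate $mw_i$. In particular $(\e^{-mt}w_i(t))_{t\geq t_i}$, stopped at any $t_n\geq t_i$, is a non-negative supermartingale. As $W_n$ is increasing, the law of large numbers gives, for fixed $c\in(0,1)$, almost surely
\begin{equation}\label{eq:agelow}
t_n-t_{\lceil cn\rceil}\geq(1-c-o(1))\,n/W_n.
\end{equation}

A \emph{counter} is a non-decreasing process $N$ on $[0,t_\infty)$ with $N(0)=0$, whose value on $[t_n,t_{n+1})$ is a function of $\G_n$, and whose jumps are bounded by a deterministic constant $K$. Its \emph{rate} on $[t_n,t_{n+1})$ is $W_n\E[N(t_{n+1})-N(t_n)\,|\,\G_n]$. Its \emph{compensator} $A(t)$ is the integral of the rate over $[0,t]$.

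\begin{lemma}\label{lem:conc}
For every counter, $\eps\in(0,1]$ and $L>0$, with probability at least $1-2\e^{-\eps L}$,
\begin{equation}\label{eq:conc}
|N(t)-A(t)|\leq\eps A(t)+KL\qquad\text{for all }t<t_\infty.
\end{equation}
\end{lemma}

\begin{proof}
By scaling we may take $K=1$. For $|\zeta|\leq1$ and $x\in[0,1]$ we have $\e^{\zeta x}-1\leq(\zeta+\zeta^2)x$. Hence $\exp\{\zeta N-(\zeta+\zeta^2)A\}$, stopped at $t_n$, is a non-negative supermartingale started from one. It exceeds $\e^{\eps L}$ with probability at most $\e^{-\eps L}$. Take $\zeta=\pm\eps$ and let $n\to\infty$.
\end{proof}

\begin{lemma}\label{lem:growth}
Suppose that $U(0)>0$ and that $U-U(0)$ is a counter with rate at least $cU$, where $c>0$. Then $\liminf_{t\to\infty}t^{-1}\log U(t)\geq c$ almost surely on $\{t_\infty=\infty\}$.
\end{lemma}

\begin{proof}
Letting $L\to\infty$ in Lemma \ref{lem:conc} shows that $N-(1-\eps)A$ is almost surely bounded below, for every counter and every $\eps\in(0,1)$. The compensator of $U-U(0)$ is at least $cU(0)t$, so $U(t)\to\infty$. Now apply the same fact to the counter $\log(1+U)-\log(1+U(0))$, whose rate is at least $cU/(1+U+K)\to c$.
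\end{proof}

Define $Tf(x):=x\,\E[f(\xi+h(x))]$ for $f\geq0$, so that $\E[X_1\cdots X_k]=\E[T^k1(\xi)]$.

\begin{proposition}\label{prop:clock}
Almost surely, $mt_n/\log n\to1/\theta$. If $\theta<\infty$, then also $\Zm_n(1)\geq n^{1/\theta-o(1)}$.
\end{proposition}

\begin{proof}
For the lower bound on $t_n$ we may assume $r<\infty$. Let $c>m+r$. Given the history up to $t_i$, the expectation of $w_i(t_i+\tau)\mathbf 1_{\{t_i+\tau<t_\infty\}}$ is at most $\F_i\e^{m\tau}$, by Fatou's lemma. The conditional expectation of $\sum_{v:v^-=i}\e^{-ct_v}f(\F_v)$ is therefore at most $\e^{-ct_i}Tf(\F_i)/(c-m)$. Iterating over generations,
\[
\E\Big[\sum_{i\geq1}\e^{-ct_i}\Big]\leq\sum_{k\geq0}\frac{\E[T^k1(\xi)]}{(c-m)^k}\leq\sum_{k\geq0}\Big(\frac r{c-m}\Big)^k<\infty.
\]
So $n\e^{-ct_n}$ is almost surely bounded, and $\liminf t_n/\log n\geq1/(m+r)$.

For the upper bound let $0<r'<r$. Choose $k$, and then $K_0$, such that $\E[\prod_{j\leq k}(X_j\wedge K_0)]\geq(r')^k$. Put
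\[
\widetilde Tf(x):=\E\big[((\xi+h(x))\wedge K_0)\,f(\xi+h(x))\big],\qquad g:=\sum_{j=0}^{k-1}(r')^{-j}\,\widetilde T^j1.
\]
Since $h$ is non-decreasing, $\widetilde T^k1(x)\geq\widetilde T^k1(0)\geq(r')^k$. Hence $\widetilde Tg\geq r'g$, and $1\leq g\leq C$. The process
\[
U(t):=\sum_{i:t_i\leq t}\big(Z_i(t)+\F_i\wedge K_0\big)\,g(\F_i)
\]
has bounded jumps and rate $\sum_iw_i\,(mg(\F_i)+\widetilde Tg(\F_i))\geq(m+r')U$. As $U(t_n)\leq Cn$, Lemma \ref{lem:growth} gives $\limsup t_n/\log n\leq1/(m+r')$ on $\{t_\infty=\infty\}$. On the complement this is trivial. Let $r'\uparrow r$.

Finally, if $\theta<\infty$, then $t_\infty=\infty$, and Lemma \ref{lem:growth} applies to $U=w_1$ with $c=m$.
\end{proof}

For the rest of the paper we set
\[
\eps:=(\log n)^{-3},\qquad L:=(\log n)^5.
\]
If for each $n$ we specify at most $n^C$ counters, then by the Borel--Cantelli lemma, almost surely all of them satisfy \eqref{eq:conc} for all large $n$. Every use of \eqref{eq:conc} below is of this form.

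\begin{lemma}\label{lem:deg}
Fix $k\in\N$. Almost surely, the following hold for all large $n$ and all $i\in[n]$.
\begin{itemize}
\item[(i)] $(1-\eps)mY_n(i)-mL\leq\Zm_n(i)\leq(1+o(1))\,m\,(Y_n(i)+L)\,\e^{m(t_n-t_i)}$.
\item[(ii)] If $0<x\leq\F_i$, $\tau\leq t_n-t_i$ and $h^j(x)\tau\geq4kL$ for $0\leq j<k$, then $n\geq\prod_{j=0}^{k-1}\big(h^j(x)\tau/(2k)\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
The counter $Z_i$ has jumps at most $m$ and rate $m(\F_i+Z_i)$ after time $t_i$. So (i) follows from \eqref{eq:conc}, Gr\"onwall's inequality and $\eps t_n\to0$.

For (ii), apply \eqref{eq:conc} to the number of children of each vertex in $[n]$. A vertex of fitness at least $h^j(x)$ born by time $t_n-\tau/k$ has at least $(1-\eps)h^j(x)\tau/k-L\geq h^j(x)\tau/(2k)$ children by age $\tau/k$. These have fitness at least $h^{j+1}(x)$. Starting from $i$ and iterating $k$ times yields the stated number of vertices in $[n]$.
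\end{proof}

\section{Exponents of the maximal degree}\label{sec:exp}

We first decide when $\theta$ is finite.

\begin{lemma}\label{lem:finite}
Under Assumption \ref{ass:sub}, $\theta<\infty$ if $a>a_\infty$ and $\theta=\infty$ if $a<a_\infty$. If $h(x)=\rho x$ with $\rho\in(0,1)$, then $\theta<\infty$ if and only if \eqref{eq:crit} holds.
\end{lemma}

\begin{proof}
We use two observations. If $f\geq1$, $\E[f(\xi)]<\infty$ and $Tf\leq Cf$, then $\E[T^k1(\xi)]\leq C^k\E[f(\xi)]$, so $r<\infty$. Conversely, $X_{j+1}\geq h^j(\xi_1)$ gives
\begin{equation}\label{eq:rlow}
r^k\geq\E\Big[\prod_{j=0}^{k-1}h^j(\xi)\Big].
\end{equation}

If $a_\infty<p<a$, take $f(x)=(1+x)^p$. Then $Tf(x)\leq x(1+h(x))^p\,\E[(1+\xi)^p]\leq Cf(x)$, because $1+sp<p$. If $a<a_\infty$, take the least $k$ with $\sigma_k>a$. Then $\prod_{j<k}h^j(x)=x^{\sigma_k+o(1)}$, so the right side of \eqref{eq:rlow} is infinite.

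Let $h(x)=\rho x$. Condition \eqref{eq:crit} says that $\E[\xi^l]\leq C_0^l\rho^{-\binom l2}$ for some $C_0$ and all $l$, and this is necessary by \eqref{eq:rlow}. If it holds, take $f(x)=\sum_{j\geq0}\rho^{\binom j2}(x/(2C_0))^j$, so that $\E[f(\xi)]\leq2$. Using $\binom{i+l}2=\binom i2+\binom l2+il$,
\[
\E[f(\xi+\rho x)]\leq\sum_{i\geq0}\rho^{\binom{i+1}2}\Big(\frac x{2C_0}\Big)^i\sum_{l\geq0}\binom{i+l}l\Big(\frac{\rho^i}2\Big)^l.
\]
The inner sum equals $(1-\rho^i/2)^{-i-1}$, which is bounded in $i$. Multiplying by $x$ gives $Tf\leq Cf$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
Let $\delta>0$ and $k>1/\delta$. If $Y_n(i)\geq n^\delta$, Lemma \ref{lem:deg}(ii) gives $n\geq cn^{k\delta}$, which is impossible for large $n$. Hence $Y_n\leq n^{o(1)}$. Lemma \ref{lem:deg}(i) and Proposition \ref{prop:clock} now give $\Zm_n(i)\leq n^{o(1)}(n/i)^{1/\theta}$. Together with the lower bound on $\Zm_n(1)$ and Lemma \ref{lem:finite}, this proves all claims.
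\end{proof}

Write $M_n:=\max_{i\leq n}\xi_i$, and let Assumption \ref{ass:sub} hold for the rest of this section. Almost surely, for fixed $p,q\geq0$,
\begin{equation}\label{eq:ev}
M_n=n^{1/a+o(1)},\qquad\max_{i\leq n}\F_i=n^{1/a+o(1)},\qquad\sum_{i\leq n}\bar\xi_i^{\,p}\,i^{-q/a}\leq n^{(\max\{a,p\}-q)_+/a+o(1)}.
\end{equation}
The first statement follows from the Borel--Cantelli lemma, and the second from $h(x)\leq x/2+C$. For $q=0$ the third follows from the law of large numbers, together with $\sum\bar\xi_i^{\,p}\leq(\sum\bar\xi_i^{\,p'})^{p/p'}$ for $0<p'<a\leq p$. General $q$ follows by summing over dyadic blocks.

\begin{proposition}\label{prop:W}
If $\theta=\infty$, then almost surely, for fixed $c\in(0,1)$ and uniformly in $i\in[n]$,
\[
t_n-t_i\leq n^{o(1)}\,i^{-\beta/a},\qquad W_n=n^{1+\beta/a+o(1)},\qquad t_n-t_{\lceil cn\rceil}\geq n^{-\beta/a-o(1)}.
\]
\end{proposition}

\begin{proof}
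If $\beta=0$, the first bound follows from Proposition \ref{prop:clock}. Otherwise let $k$ be as in \eqref{eq:beta}, fix $\delta>0$, and suppose that $t_{2n}-t_n\geq\tau:=n^{-\beta/a+\delta}$. For $j<k$ we have $h^j(M_n)\tau=n^{(s^j-\beta)/a+\delta+o(1)}$ and $s^j>\beta$. Lemma \ref{lem:deg}(ii), applied in $\G_{2n}$ to a vertex in $[n]$ with innovation $M_n$, gives
\[
2n\geq n^{(\sigma_k-k\beta)/a+k\delta-o(1)}=n^{1+k\delta-o(1)}.
\]
This fails for large $n$. So $t_{2n}-t_n\leq n^{-\beta/a+o(1)}$, and dyadic summation proves the first bound.

Next we bound $W_n$ from above. In this section, call $v$ a \emph{founder} if $v=1$ or $\xi_v\geq h(\F_{v^-})$. The \emph{clan} of a founder $i$ consists of the vertices whose line of ancestors, starting with the vertex itself, first meets a founder at $i$. Thus $i$ is generation $0$ of its clan.

A founder has $\F_v\leq2\xi_v$, and any other vertex has $\F_v\leq2h(\F_{v^-})$. By \eqref{eq:ev} there is $\omega_n=n^{o(1)}$ with $\omega_n\geq2$ such that $\bar\F_v\leq\omega_n\bar\F_{v^-}^{\,s}$ for all non-founders in $[n]$. By induction, every member $v\in[n]$ of generation $j$ of the clan of $i$ satisfies
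\begin{equation}\label{eq:genfit}
\bar\F_v\leq\omega_n^{1/(1-s)}\,\bar\xi_i^{\,s^j}.
\end{equation}
Since $\e^{mt_n}=n^{o(1)}$, Lemma \ref{lem:deg}(i) and the first bound show that $v$ has at most $n^{o(1)}\max\{1,\bar\xi_i^{\,s^j}i^{-\beta/a}\}$ children in $[n]$. For fixed $j$, the total fitness of generation $j$ of this clan is thus at most
\begin{equation}\label{eq:gentotal}
n^{o(1)}\,\bar\xi_i^{\,s^j}\prod_{l<j}\max\big\{1,\bar\xi_i^{\,s^l}i^{-\beta/a}\big\}\leq n^{o(1)}\sum_{l=0}^j\bar\xi_i^{\,\sigma_l+s^j}\,i^{-l\beta/a},
\end{equation}
where we used that the factors are non-increasing in $l$. By \eqref{eq:ev}, the sum over $i\in[n]$ of the term with index $l$ is at most $n^{\max\{a,\,\sigma_l+s^j-l\beta\}/a+o(1)}$. The definition of $\beta$ gives
\begin{equation}\label{eq:expineq}
\sigma_l+s^j-l\beta\leq\sigma_{l+1}-l\beta\leq a+\beta\qquad(l\leq j).
\end{equation}
By \eqref{eq:genfit}, the generations $j\geq j_0$ of all clans together have fitness at most $n^{1+s^{j_0}/a+o(1)}$. The degrees add $m(n-1)$ to $W_n$. As $j_0$ is arbitrary, $W_n\leq n^{1+\beta/a+o(1)}$.

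Now \eqref{eq:agelow} gives the third bound. Combined with the first bound, \eqref{eq:agelow} also gives $W_n\geq n^{1+\beta/a-o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
The statement on $\theta$ is in Lemma \ref{lem:finite}. Suppose first that $\theta<\infty$, so that $\beta=0$. By Lemma \ref{lem:deg}(i), Proposition \ref{prop:clock} and \eqref{eq:ev},
\[
\Zm_n(i)\leq n^{o(1)}\,i^{1/a}(n/i)^{1/\theta}.
\]
Vertex $1$ has degree at least $n^{1/\theta-o(1)}$. For $\delta\in(0,1)$, the fittest of the first $n^{1-\delta}$ vertices has age tending to infinity, and hence degree at least $n^{(1-\delta)/a-o(1)}$.

If $\theta=\infty$, Lemma \ref{lem:deg}(i) and Proposition \ref{prop:W} give $\Zm_n(i)\leq n^{o(1)}i^{(1-\beta)/a}$. They also show that the fittest of the first $\lceil n/2\rceil$ vertices has degree at least $n^{(1-\beta)/a-o(1)}$. In both cases the claims on $\Delta_n$ and $I_n$ follow.

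It remains to describe a typical vertex when $a_{k-1}<a<a_k$. Then $s^k<\beta<s^{k-1}$ and $\theta=\infty$. Both inequalities in \eqref{eq:expineq} are equalities only if $j=l=k-1$. For small $\eta>0$, let $\mathcal A_n(\eta)$ be the set of vertices in $[n]$ that lie in generation $k-1$ of a clan whose founder $i$ has $\xi_i>n^{1/a-\eta}$. For all other founders, the term $j=l=k-1$ in \eqref{eq:gentotal} sums to at most
\[
n^{(1/a-\eta)\beta+o(1)}\sum_{i\leq n}\bar\xi_i^{\,\sigma_k-\beta}\,i^{-(k-1)\beta/a}\leq n^{1+\beta/a-\eta\beta+o(1)}.
\]
Taking $j_0=k$ in the previous proof, we see that $[n]\setminus\mathcal A_n(\eta)$ has weight $o(W_n)$. By the strong law for bounded martingale differences, all but $o(n)$ vertices $v\in[\eta n,n]$ have all their targets in $\mathcal A_{v-1}(\eta)\subseteq\mathcal A_n(2\eta)$.

Consider a founder $i\in[n]$ with $\xi_i>n^{1/a-2\eta}$. By \eqref{eq:ev}, $i\geq n^{1-2a\eta-o(1)}$, so all members of its clan have age at most $n^{-\beta/a+2\eta+o(1)}$. For $l<k$, the members of generation $l$ have fitness at least $h^l(\xi_i)\geq n^{s^l/a-2\eta-o(1)}$ and at most $n^{s^l/a+o(1)}$. In particular, for small $\eta$,
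\[
|\mathcal A_n(2\eta)|\leq W_n\,n^{-s^{k-1}/a+2\eta+o(1)}=o(n).
\]
So at most $m\eta n+o(n)$ vertices have positive degree, and letting $\eta\downarrow0$ gives $p_n(0)\to1$.

Finally, let $v\leq(1-\eta)n$ have its parent in $\mathcal A_n(2\eta)$. For $j\in[k]$, its ancestor $v_j$ lies in generation $k-j$ of such a clan and has age at least $n^{-\beta/a-o(1)}$. For small $\eta$, Lemma \ref{lem:deg}(i) shows that $\log\Zm_n(v_j)/\log n$ is within $2\eta+o(1)$ of $(s^{k-j}-\beta)/a$. Letting $\eta\downarrow0$ completes the proof.
\end{proof}

\section{Family sizes and extreme values}\label{sec:ext}

From now on Assumption \ref{ass:heavy} is in force. We write $\ell_i:=\sqrt{2\log i}$ and $\ell:=\ell_n$. Thus $n=\e^{\ell^2/2}$, both $L$ and $1/\eps$ are $\ell^{O(1)}$, and $\log y_n=\sqrt b\,\ell+O(\log\ell)$.

The asymptotics of functions such as $\Phi$ in \eqref{eq:Phi} are classical \cite{Mah}, and we prove the form that we need. Let $\kappa(y)>0$ be the solution of $\kappa\rho^{-\kappa}=y$, and set $\phi_j=0$ for $j<0$.

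\begin{lemma}\label{lem:Phi}
\begin{itemize}
\item[(i)] For $y\geq1$ we have $\Phi(y)\leq C\phi_{\lfloor\kappa(y)\rfloor}(y)$.
\item[(ii)] If $y/y_n\to1$, then $\sum_{j\in\Z}|\phi_j(y)/\Phi(y)-\pi_{\kappa_n}(j)|\to0$.
\item[(iii)] Uniformly in $R\in[1/2,y_n]$,
\[
\Phi(y_n/R)=\ell^{O(1)}\exp\Big\{\tfrac12\big(\ell-(1+o(1))\,b^{-1/2}\log R\big)^2\Big\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Write $\kappa=\kappa(y)$ and $j_0=\lfloor\kappa\rfloor$. For $j\geq0$,
\[
\frac{\phi_{j+1}(y)}{\phi_j(y)}=\frac{\kappa}{j+1}\,\rho^{j-\kappa}=\frac\kappa{j+1}\,\frac{\pi_\kappa(j+1)}{\pi_\kappa(j)}.
\]
Hence $\phi_j(y)/\phi_{j_0}(y)\leq\pi_\kappa(j)/\pi_\kappa(j_0)$ for all $j$, with asymptotic equality if $j-j_0$ is fixed and $y\to\infty$. This gives (i). It also gives (ii) by dominated convergence, since there $\kappa-\kappa_n\to0$.

By (i) and Stirling's formula, for $y\geq1$,
\[
\log\Phi(y)=\frac b2\Big(\kappa+\frac1b+\frac12\Big)^2+O(\log(2+\kappa)).
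\]
For $y=y_n/R$ we have $\log R=b(\kappa_n-\kappa)+\log(\kappa_n/\kappa)$. By concavity of the logarithm, the last term is $o(|\kappa_n-\kappa|)$ uniformly in $\kappa\geq\kappa(1)$. Now (iii) follows from \eqref{eq:kappa}.
\end{proof}

Generation sizes satisfy approximate integral recursions, which we solve next. For a given $x>0$, let
\[
\V_jf(t):=\rho^jx\int_0^tf(u)\,\mathrm du,\qquad\psi_j(y):=\sum_{l=1}^j\phi_{j-l}(\rho^ly)\leq\Phi(\rho y).
\]
Direct integration gives $\V_j\phi_j(x\,\cdot)=\phi_{j+1}(x\,\cdot)$ and $\V_j\psi_j(x\,\cdot)+1=\psi_{j+1}(x\,\cdot)$. Let $\eta\in[0,1]$, and let $N_0\equiv1,N_1,N_2,\dots$ be functions on an interval $[0,\tau]$. By induction,
\begin{align}
N_{l+1}\geq(1-\eta)\V_lN_l-L\ \text{ for }l<j\quad&\Longrightarrow\quad N_j(t)\geq(1-\eta)^j\phi_j(xt)-L\psi_j(xt),\label{eq:reclow}\\
N_{l+1}\leq(1+\eta)\V_lN_l+L\ \text{ for }l<j\quad&\Longrightarrow\quad N_j(t)\leq(1+\eta)^j\big(\phi_j(xt)+L\psi_j(xt)\big).\label{eq:recup}
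\end{align}
Since $\V_j^p=\rho^{-\binom p2}\V_{j+p-1}\cdots\V_j$, we also have
\begin{equation}\label{eq:iter}
\V_j^p\phi_j(x\,\cdot)=\rho^{-\binom p2}\phi_{j+p}(x\,\cdot),\qquad\V_j^p\psi_j(x\,\cdot)\leq\rho^{-\binom p2}\psi_{j+p}(x\,\cdot).
\end{equation}

\begin{proposition}\label{prop:Y}
Almost surely, $Y_n\leq(1+o(1))y_n$.
\end{proposition}

\begin{proof}
Fix $\delta\in(0,1)$ with $\rho(1+\delta)<1$. Put $y=(1+\delta)y_n$ and $j=\lfloor\kappa(y)\rfloor=O(\ell)$. For $i\in[n]$, let $x=\F_i$, and let $N_l(t)$ be the number of descendants of $i$ in generation $l$ at time $t_i+t$. They have fitness at least $\rho^lx$, so \eqref{eq:conc} gives the hypothesis of \eqref{eq:reclow} with $\eta=\eps$. If $Y_n(i)\geq y$, we may take $t=y/x\leq t_n-t_i$ and obtain
\[
n\geq(1-\eps)^j\phi_j(y)-L\Phi(\rho y).
\]
By Lemma \ref{lem:Phi}(i) and (iii), the first term is at least $n\e^{c\ell}$ and the second is $o(n)$. This is impossible for large $n$.
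\end{proof}

We turn to the innovations. After increasing $\lambda$ slightly, we may assume that $0<\lambda<b^{-1/2}$ and that for each $\eta>0$ there is $x_0$ with
\begin{equation}\label{eq:lip}
\Lambda(Rx)-\Lambda(x)\leq\lambda\log R+\eta\qquad\text{for all }x\geq x_0,\ R\geq1.
\end{equation}
To see this, apply Assumption \ref{ass:heavy} with the ratio $\e^{\eta/\lambda}$ and iterate. For $i\geq2$ define
\[
u_i:=\inf\{x:\P(\xi>x)\leq(\log i)^2/i\},\qquad B_n(R):=\#\{v\in[n]:\xi_v>M_v/R\}.
\]
By \eqref{eq:lip} the jumps of $\Lambda$ vanish at infinity, so $\Lambda(u_i)=\ell_i+o(1)$. Consequently,
\begin{equation}\label{eq:u}
\log u_i\geq\ell_i/\lambda-C,\qquad\log(u_{i'}/u_i)\geq(\ell_{i'}-\ell_i)/\lambda-C\quad\text{for }i'\geq i.
\end{equation}

\begin{lemma}\label{lem:B}
Fix $\eta>0$. Almost surely, for all large $n$ we have $M_n\geq u_n$ and
\[
B_n(R)\leq\ell^{C}\,n\exp\big\{-\tfrac12(\ell-\lambda\log R-\eta)_+^2\big\}\qquad\text{for all }R\in[1,n].
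\]
\end{lemma}

\begin{proof}
The first claim holds because $\P(M_n<u_n)\leq\e^{-(\log n)^2}$. Up to a bounded error, it therefore suffices to count the indices $i$ with $\xi_i>u_i/R$. Put $q=\lambda\log R+\eta/2$, and take $x_0$ from \eqref{eq:lip} for $\eta/4$. For large $i$, either $u_i/R\geq x_0$ and $\Lambda(u_i/R)\geq\ell_i-q$, or $u_i/R<x_0$ and $\ell_i-q\leq\Lambda(x_0)$. In both cases,
\[
\P(\xi>u_i/R)\leq C\exp\big\{-\tfrac12(\ell_i-q)_+^2\big\}\leq C\,\frac ni\,\exp\big\{-\tfrac12(\ell-q)_+^2\big\}
\]
for $i\leq n$, as $t\mapsto t^2-(t-q)_+^2$ is non-decreasing on $[0,\infty)$. Sum over $i$. A sum of independent indicators exceeds twice its mean plus $L$ with probability at most $\e^{-L}$. Apply this to the $O(\log n)$ relevant values of $R$ with $\log R\in(\eta/2\lambda)\N$, and use the Borel--Cantelli lemma and monotonicity in $R$.
\end{proof}

\begin{lemma}\label{lem:expl}
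Almost surely, $t_\infty-t_i\leq\e^{-c\ell_i}$ for large $i$, and
\begin{equation}\label{eq:degup}
\Zm_n(i)\leq C(Y_n(i)+L)\quad\text{for }i\in[n],\qquad\Delta_n\leq(1+o(1))\,my_n.
\end{equation}
\end{lemma}

\begin{proof}
Some vertex in $[i]$ has fitness at least $M_i$, so
\begin{equation}\label{eq:age}
t_n-t_i\leq Y_n/M_i\qquad\text{for }i\in[n].
\end{equation}
By Proposition \ref{prop:Y}, Lemma \ref{lem:B} and \eqref{eq:u}, we get $t_{2i}-t_i\leq2y_{2i}/u_i\leq\e^{-c\ell_i}$ for large $i$, since $1/\lambda>\sqrt b$. Dyadic summation gives the first claim. The factor $\e^{m(t_n-t_i)}$ in Lemma \ref{lem:deg}(i) is thus bounded, and tends to one as $i\to\infty$. For fixed $i$, $Y_n(i)$ is bounded. With Proposition \ref{prop:Y} this proves \eqref{eq:degup}.
\end{proof}

\section{Degrees within clans}\label{sec:clans}

We now need a finer decomposition than in Section \ref{sec:exp}, and it depends on $n$. Choose $\delta_0\in(0,1/2)$ with $(1-2\delta_0)/\lambda>\sqrt b$, and set
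\[
n_1:=\lceil n^{\delta_0^2}\rceil,\qquad n_2:=\lceil n^{(1-\delta_0)^2}\rceil,\qquad z:=u_{n_1},\qquad J:=\lceil\log n\rceil.
\]
Then $\ell_{n_1}=\delta_0\ell+o(1)$ and $\ell_{n_2}=(1-\delta_0)\ell+o(1)$. So \eqref{eq:lip} and \eqref{eq:u} give, for large $n$,
\begin{equation}\label{eq:z}
z\geq\e^{c\ell}y_{n_1},\qquad u_{n_2}\geq\e^{c\ell}zy_n,\qquad\P(\xi>\eps\rho z/2)\leq n^{-c}.
\end{equation}

A vertex $v$ is \emph{high} if $\F_v>z$. It is an \emph{heir} if it has a high parent and $\xi_v\leq\eps\rho\F_{v^-}$. A \emph{founder} is now a high vertex that is not an heir. Its \emph{clan} consists of itself and all descendants reached from it through heirs. Clans are disjoint, and they contain all heirs and all high vertices. The status of a vertex is determined at its birth, so these notions can be used to define counters. For a founder $i$, let $\mathcal C_j(i)\subseteq[n]$ be generation $j$ of its clan. For $A\subseteq[n]$ and an integer $p\geq0$, put
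\[
S_p(A):=\sum_{v\in A}\binom{\Zm_n(v)}p.
\]

All statements in this section hold almost surely for all large $n$. We start with two basic facts. First, every founder $v$ satisfies
\begin{equation}\label{eq:founder}
\xi_v>\eps\F_v/2.
\end{equation}
This is clear for $v=1$. If $v^-$ is high, it follows from $\xi_v>\eps\rho\F_{v^-}$, and otherwise from $\xi_v>(1-\rho)\F_v$. Thus all founders, and all non-heirs with a high parent, have $\xi_v>\eps\rho z/2$. By \eqref{eq:z} and the bound on sums of indicators used in Lemma \ref{lem:B}, there are at most $n^{1-c}$ such vertices in $[n]$.

Second, the definition of $Y_{n'}$ gives
\begin{equation}\label{eq:split}
t_n-t_v\leq Y_{n'}/\F_v+(t_n-t_{n'})\qquad\text{for all }v,n'\in[n].
\end{equation}
A clan member $v\in[n]$ has $\F_v>\rho z$. Taking $n'=n_1$ and using \eqref{eq:z} and Lemma \ref{lem:expl}, we get $t_n-t_v\leq\e^{-c\ell}$. Then \eqref{eq:degup} shows that $\Zm_n(v)\leq\eps\F_v$. Hence, for $v\in\mathcal C_j(i)$,
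\begin{equation}\label{eq:weights}
\rho^j\F_i\leq\F_v\leq w_v(t)\leq(1+\eps)^{j+1}\rho^j\F_i\qquad\text{for }t_v\leq t\leq t_n.
\end{equation}

\begin{lemma}\label{lem:irr}
Let $\mathcal R_n$ be the set of vertices in $[n]$ that lie in no $\mathcal C_j(i)$ with $j\leq J$. Then $S_p(\mathcal R_n)=o(n)$ for every fixed $p$.
\end{lemma}

\begin{proof}
Since $\Delta_n=n^{o(1)}$, any set of at most $n^{1-c}$ vertices contributes $o(n)$. This disposes of $[n_2]$ and of the non-heirs with a high parent.

In the clan of $i$, members of generation at least $J$ have weight at most $2n^{-b}\F_i$, by \eqref{eq:weights}. If the clan has $H$ members in $[n]$, then \eqref{eq:conc} bounds the number beyond generation $J$ by $4n^{-b}Y_nH+L$. Summed over all clans, this is at most $n^{1-c}$.

Each remaining $v\in\mathcal R_n$ satisfies $v>n_2$, and neither $v$ nor $v^-$ is high. Such vertices are born at rate at most $(z+m)n$ during a period of length $t_n-t_{n_2}\leq2y_n/u_{n_2}\leq2\e^{-c\ell}/z$, by \eqref{eq:age} and \eqref{eq:z}. So by \eqref{eq:conc} there are at most $Cn\e^{-c\ell}$ of them. Each has $Y_n(v)\leq1$, and hence degree $O(L)$.
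\end{proof}

\begin{proposition}\label{prop:clan}
Fix $p\geq0$. Uniformly over founders $i\in[n]$ and $0\leq j\leq J$, with $y=Y_n(i)$,
\[
S_p(\mathcal C_j(i))\leq(1+o(1))\,\mu_p\,\phi_{j+p}(y)+CL\,\Phi(\rho y)+n^{o(1)}.
\]
If $\rho^j\F_i>z$, then also
\[
S_p(\mathcal C_j(i))\geq(1-o(1))\,\mu_p\,\phi_{j+p}(y)-CL\,\Phi(\rho y)-n^{o(1)}.
\]
\end{proposition}

\begin{proof}
Let $x=\F_i$, and measure time from $t_i$, so that $0\leq t\leq t_n-t_i$ and $xt\leq2y_n=n^{o(1)}$. Let $N_{j,q}(t)$ be the sum of $\binom{Z_v}q$ over the current members $v$ of generation $j$ of the clan. In particular, $N_j:=N_{j,0}$ is the size of this generation.

The rate of $N_{j+1}$ is the sum of $w_v\,\P(\xi\leq\eps\rho\F_v\,|\,\F_v)$ over the high members $v$ of generation $j$. By \eqref{eq:z}, each of these probabilities is at least $1-\eps$. So \eqref{eq:conc} and \eqref{eq:weights} give the hypothesis of \eqref{eq:recup} with $\eta=O(\eps J)$. If $\rho^jx>z$, all members of generations up to $j$ are high, and we also get the hypothesis of \eqref{eq:reclow}. Note that $(1\pm\eta)^J=1+o(1)$, because $\eps J^2\to0$.

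Now let $1\leq q\leq p$. In one step, $v$ receives a binomial number of edges with parameters $m$ and $w_v/W$. By Vandermonde's identity, the rate of $N_{j,q}$ is
\[
\sum_v\sum_{l=1}^q\binom ml\,W\Big(\frac{w_v}W\Big)^l\binom{Z_v}{q-l}.
\]
By \eqref{eq:weights}, the terms with $l=1$ sum to $(1+o(1))\,m\rho^jx\,N_{j,q-1}$. The other terms sum to at most
\[
n^{o(1)}\sum_vw_v^2/W\leq n^{o(1)}\max_vw_v\leq n^{o(1)}x,
\]
so they contribute at most $n^{o(1)}$ to the compensator. We stop $N_{j,q}$ once some degree exceeds $2my_n$, which by \eqref{eq:degup} does not happen in $\G_n$. The stopped process is a counter with $K=m(2my_n+m)^q=n^{o(1)}$. Thus \eqref{eq:conc} gives, uniformly in $t$,
\[
N_{j,q}=(1+o(1))\,m\,\V_jN_{j,q-1}+O(n^{o(1)}).
\]
As $\V_j1\leq n^{o(1)}$, iteration yields $N_{j,p}=(1+o(1))\,m^p\,\V_j^pN_j+O(n^{o(1)})$. Insert \eqref{eq:recup} or \eqref{eq:reclow}, apply \eqref{eq:iter}, and take $t=t_n-t_i$.
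\end{proof}

It remains to rule out that many small clans together make up a positive fraction of the graph. Here the inequality $\lambda<b^{-1/2}$ is decisive: as $y$ decreases, the size of a clan falls faster than the number of clans grows.

\begin{proposition}\label{prop:minor}
For every fixed $\delta>0$,
\[
\sum_{\substack{i\in[n]\text{ founder}\\ Y_n(i)\leq\e^{-\delta}y_n}}\Phi(Y_n(i))\leq n\e^{-c\ell}.
\]
\end{proposition}

\begin{proof}
Fix $\eta\in(0,1)$ so small that $\lambda':=\lambda(1+\eta)^2+\eta/\delta<b^{-1/2}$. Let $D_n(R)$ be the number of founders $i\in[n]$ with $Y_n(i)>y_n/R$. We first show that
\begin{equation}\label{eq:D}
D_n(R)\leq B_n(R^{1+\eta})+2L\qquad\text{for all }R\geq\e^\delta.
\end{equation}

Put $Q=\exp\sqrt\ell$, and call $v$ a \emph{top} vertex if $\F_v>M_v/Q$. We have $\F_v=\sum_j\rho^j\xi_{v_j}$, where $v_0=v,v_1,\dots$ is the line of ancestors of $v$. For a suitable $j_0=O(\sqrt\ell)$, the terms with $j>j_0$ sum to at most $M_v/(2Q)$. So for a top vertex there is $j\leq j_0$ with
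\[
\xi_{v_j}>(1-\rho)M_v/(2Q)\geq(1-\rho)M_{v_j}/(2Q).
\]
By Lemma \ref{lem:B} and \eqref{eq:degup}, the number of top vertices in $[n]$ is therefore at most
\[
B_n\big(2Q/(1-\rho)\big)\,(1+\Delta_n)^{j_0}\leq\exp\{C\ell^{3/2}\}=n^{o(1)}.
\]
Count the vertices that have a top parent and an innovation above $\eps\rho z/2$. At time $t_n$ this counter has compensator at most $n^{-c+o(1)}(Y_n+\Delta_nt_\infty)=o(1)$. By \eqref{eq:conc}, at most $2L$ founders in $[n]$ have a top parent.

Let $i$ be any other founder counted by $D_n(R)$. By \eqref{eq:age} and Proposition \ref{prop:Y}, we have $\F_i\geq(1-o(1))M_i/R$. If $R\geq\sqrt Q$, then \eqref{eq:founder} gives $\xi_i>M_i/R^{1+\eta}$. If $R<\sqrt Q$, then
\[
\xi_i\geq\F_i-M_i/Q\geq(1-o(1))M_i/R>M_i/R^{1+\eta}.
\]
This proves \eqref{eq:D}.

Founders with $Y_n(i)\leq1$ contribute $O(n^{1-c})$ to the sum in the proposition. Every other founder in the sum satisfies $y_n/R^{1+\eta}<Y_n(i)\leq y_n/R$ for one of the $O(\log\ell)$ values $R=\exp\{\delta(1+\eta)^q\}\leq y_n$, where $q\geq0$ is an integer. For such $R$ we have $\ell-\lambda'\log R\geq c\ell$, and \eqref{eq:D} and Lemma \ref{lem:B} give
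\[
D_n(R^{1+\eta})\leq\ell^C\,n\exp\big\{-\tfrac12(\ell-\lambda'\log R)^2\big\}.
\]
Fix $\lambda''\in(\lambda',b^{-1/2})$. Then also $\ell-\lambda''\log R\geq c\ell$, and by Lemma \ref{lem:Phi}(iii),
\[
\Phi(y_n/R)\leq\ell^C\exp\big\{\tfrac12(\ell-\lambda''\log R)^2\big\}.
\]
The product of the two bounds is at most $\ell^Cn\exp\{-c(\lambda''-\lambda')\delta\ell\}$. Summing over $R$ completes the proof.
\end{proof}

\section{Proof of the universality theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:uni}]
Fix $p\geq0$ and $\delta>0$. By Proposition \ref{prop:clan}, generations $0,\dots,J$ of the clan of $i$ contribute at most $\ell^C\Phi(Y_n(i))+n^{o(1)}$ to $S_p([n])$. There are at most $n^{1-c}$ clans. By Proposition \ref{prop:minor}, those with $Y_n(i)\leq\e^{-\delta}y_n$ thus contribute $o(n)$.

By a diagonal argument, there is almost surely a sequence $\delta_n\downarrow0$ for which this remains true for every fixed $p$. Call a founder \emph{major} if $Y_n(i)>\e^{-\delta_n}y_n$, and let $\mathcal U_j$ be the union of the sets $\mathcal C_j(i)$ over the major founders. With Lemma \ref{lem:irr},
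\begin{equation}\label{eq:major}
S_p([n])=\sum_{j=0}^JS_p(\mathcal U_j)+o(n).
\end{equation}

We first prove (i). Since $S_0([n])=n$, a major founder exists for all large $n$. Lemma \ref{lem:deg}(i) and \eqref{eq:degup} give $\Delta_n\sim my_n$, and the explicit form follows from \eqref{eq:kappa}. Each fixed degree stays bounded because $t_\infty<\infty$ and $\e^{-mt}w_i(t)$ is bounded, by the maximal inequality for supermartingales.

Next let $i$ be major and $y=Y_n(i)$. By Proposition \ref{prop:Y}, $y/y_n\to1$ uniformly over such $i$. We have $Y_{n_2}=o(y_n)$ and $t_n-t_{n_2}\leq2y_n/u_{n_2}$, so \eqref{eq:split} with $n'=n_2$ gives $\F_i\geq u_{n_2}/3$. By \eqref{eq:z} and $\rho^{\kappa_n}y_n=\kappa_n$, it follows that $\rho^j\F_i>z$ for all $j\leq\kappa_n+\sqrt\ell$.

For these $j$ both bounds of Proposition \ref{prop:clan} apply. The larger $j$ carry vanishing mass under $\pi_{\kappa_n}$, so for them the upper bound suffices. By Lemma \ref{lem:Phi}(iii), $\Phi(y)=n^{1+o(1)}$ and $\Phi(\rho y)\leq\e^{-c\ell}\Phi(y)$, so the error terms are $o(\Phi(y)/J)$. Lemma \ref{lem:Phi}(ii) now yields
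\[
\sum_{j=0}^J\big|S_p(\mathcal C_j(i))-\mu_p\,\pi_{\kappa_n}(j+p)\,\Phi(y)\big|=o(\Phi(y)),
\]
uniformly over major founders. The case $p=0$ and \eqref{eq:major} show that $\sum_{i\text{ major}}\Phi(Y_n(i))\sim n$. Summing over $i$, we conclude that
\begin{equation}\label{eq:final}
\sum_{j=0}^J\Big|\frac1nS_p(\mathcal U_j)-\mu_p\,\pi_{\kappa_n}(j+p)\Big|\longrightarrow0.
\end{equation}
Together with \eqref{eq:major}, this proves (iii).

For (ii), it suffices to prove the first claim along subsequences on which the fractional part of $\kappa_n$ converges. Let $j-\lfloor\kappa_n\rfloor$ be fixed. By \eqref{eq:final}, $|\mathcal U_j|/n=\pi_{\kappa_n}(j)+o(1)$, and the degree of a uniform element of $\mathcal U_j$ has $p^{\mathrm{th}}$ binomial moment
\[
\mu_p\,\frac{\pi_{\kappa_n}(j+p)}{\pi_{\kappa_n}(j)}+o(1)=(m\rho^{j-\kappa_n})^p+o(1).
\]
The geometric distribution on $\{0,1,\dots\}$ with mean $w$ has binomial moments $w^p$ and is determined by them. Hence the degree distribution within $\mathcal U_j$ is asymptotically geometric with mean $m\rho^{j-\kappa_n}$. The distributions $\pi_\kappa(\lfloor\kappa\rfloor+\cdot)$ are tight, so summing over $j$ gives $\sum_d|p_n(d)-P_{\kappa_n}(d)|\to0$.

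Finally, $\kappa_n\to\infty$ and $\kappa_{n+1}-\kappa_n\to0$, so every value $P_\kappa(d)$ with $\kappa\in\R$ is a limit point of $p_n(d)$. It remains to show that $\kappa\mapsto P_\kappa(d)$ is not constant. This function is the quotient of
\[
\sum_{j\in\Z}\rho^{(j-\kappa)(j-\kappa-1)/2}\frac{(m\rho^{j-\kappa})^d}{(1+m\rho^{j-\kappa})^{d+1}}\qquad\text{by}\qquad\sum_{j\in\Z}\rho^{(j-\kappa)(j-\kappa-1)/2}.
\]
The second series extends to an entire function of $\kappa$. The first extends to a meromorphic function with a pole at any complex $\kappa$ satisfying $m\rho^{-\kappa}=-1$, because only the term $j=0$ is singular there. By the identity theorem the two series are not proportional on $\R$. Hence $p_n(d)$ does not converge.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGK} R.~Arratia, L.~Goldstein and F.~Kochman. Size bias for one and all. \emph{Probab. Surv.}, 16:1--61, 2019.

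\bibitem{AK} K.~B. Athreya and S.~Karlin. Embedding of urn schemes into continuous time Markov branching processes and related limit theorems. \emph{Ann. Math. Statist.}, 39:1801--1817, 1968.

\bibitem{BA} A.-L. Barab\'asi and R.~Albert. Emergence of scaling in random networks. \emph{Science}, 286:509--512, 1999.

\bibitem{Bha} S.~Bhamidi. Universal techniques to analyze preferential attachment trees: global and local analysis. Preprint, 2007.

\bibitem{BB} G.~Bianconi and A.-L. Barab\'asi. Competition and multiscaling in evolving networks. \emph{Europhys. Lett.}, 54:436--442, 2001.

\bibitem{Chi} T.~S. Chihara. A characterization and a class of distribution functions for the Stieltjes--Wigert polynomials. \emph{Canad. Math. Bull.}, 13:529--532, 1970.

\bibitem{DMS} S.~N. Dorogovtsev, J.~F.~F. Mendes and A.~N. Samukhin. Growing network with heritable connectivity of nodes. arXiv:cond-mat/0011077, 2000.

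\bibitem{DFLMM} R.~Durrett, J.~Foo, K.~Leder, J.~Mayberry and F.~Michor. Evolutionary dynamics of tumor progression with random fitness values. \emph{Theor. Popul. Biol.}, 78:54--66, 2010.

\bibitem{ER} G.~Erg\"un and G.~J. Rodgers. Growing random networks with fitness. \emph{Physica A}, 303:261--272, 2002.

\bibitem{FI} N.~Fountoulakis and T.~Iyer. Condensation phenomena in preferential attachment trees with neighbourhood influence. arXiv:2101.02734, 2021.

\bibitem{Fre} D.~A. Freedman. On tail probabilities for martingales. \emph{Ann. Probab.}, 3:100--118, 1975.

\bibitem{Iyer} T.~Iyer. Degree distributions in recursive trees with fitnesses. arXiv:2005.02197, 2020.

\bibitem{IL} T.~Iyer and B.~Lodewijks. On the structure of genealogical trees associated with explosive Crump--Mode--Jagers branching processes. arXiv:2311.14664, 2023.

\bibitem{LMW} K.~Leckey, D.~Mitsche and N.~Wormald. The height of depth-weighted random recursive trees. \emph{Random Structures Algorithms}, 56:851--866, 2020.

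\bibitem{Lei} R.~Leipnik. The lognormal distribution and strong non-uniqueness of the moment problem. \emph{Theory Probab. Appl.}, 26:850--852, 1982.

\bibitem{LLLM} L.~Lichev, A.~Linker, B.~Lodewijks and D.~Mitsche. On the depth of depth-weighted trees. arXiv:2602.15709, 2026.

\bibitem{LO} B.~Lodewijks and M.~Ortgiese. A phase transition for preferential attachment models with additive fitness. arXiv:2002.12863, 2020.

\bibitem{Mah} K.~Mahler. On a special functional equation. \emph{J. London Math. Soc.}, 15:115--123, 1940.

\bibitem{Mori} T.~F. M\'ori. The maximum degree of the Barab\'asi--Albert random tree. \emph{Combin. Probab. Comput.}, 14:339--348, 2005.

\bibitem{OS} R.~Oliveira and J.~Spencer. Connectivity transitions in networks with super-linear preferential attachment. \emph{Internet Math.}, 2:121--163, 2005.

\bibitem{PKTM} S.-C. Park, J.~Krug, L.~Touzo and P.~M\"orters. Branching with selection and mutation I: mutant fitness of Fr\'echet type. \emph{J. Stat. Phys.}, 190, 2023.

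\bibitem{Sen} D.~S\'enizergues. Geometry of weighted recursive and affine preferential attachment trees. arXiv:1904.07115, 2019.

\end{thebibliography}

\end{document}
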